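# One prime suffices: a short proof of the Kari–Moutot periodicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kari and Moutot proved that a configuration in an algebraic subshift over $\mathbb F_p$ is periodic if it has a nonzero integer annihilator and the defining polynomial has line factors in at most one direction. Their proof rests on the Kari–Szabados theorem on annihilation by products of binomials. We give a self-contained proof, about a page long, which neither uses that theorem nor constructs such a product. We dilate the integer annihilator by a single large prime $q$. The result has $q^2$ symmetries but only $O(q)$ irreducible factors, and the pigeonhole principle replaces the structure theory.

## 1. The theorem

Laurent polynomials act on arrays $c=(c_{i,j})_{(i,j)\in\mathbb Z^2}$ by $(X^aY^bc)_{i,j}=c_{i-a,j-b}$, extended linearly. An array is *periodic in direction* $u\in\mathbb Z^2\setminus\{0\}$ if a nonzero translation parallel to $u$ fixes it. It is *two-periodic* if it is periodic in two independent directions.

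The *support* of a polynomial is the set of exponent vectors of its nonzero terms. A *line polynomial in direction* $u$ is one whose support has at least two points and lies on a line parallel to $u$. For $c:\mathbb Z^2\to\mathbb F_p$, let $\tilde c$ be its lift to the integers $\{0,\dots,p-1\}$.

**Theorem** (Kari and Moutot [1, main theorem]). *Let $c:\mathbb Z^2\to\mathbb F_p$ satisfy $fc=0$ and $g\tilde c=0$, where $f\in\mathbb F_p[X^{\pm1},Y^{\pm1}]$ and $g\in\mathbb Z[X^{\pm1},Y^{\pm1}]$ are nonzero.*

*(a) If $f$ has no line polynomial factors, then $c$ is two-periodic.*

*(b) If all line polynomial factors of $f$ have direction $u$, then $c$ is periodic in direction $u$.*

## 2. Previous work and what is new

The simplest previous proof I know is that of [1], together with the result of Kari and Szabados [2] that it quotes. Counting only the parts that are needed, it has six stages.

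1. By the Frobenius congruence, $g(X^q,Y^q)$ annihilates $\tilde c$ for every large prime $q$.
2. By induction, so does $g(X^n,Y^n)$ for every $n\ge1$ coprime to a certain factorial $M$.
3. A Vandermonde argument along $n=1,\,1+M,\,1+2M,\dots$ shows that a product of binomials vanishes at all common complex zeros of the annihilators.
4. Hilbert's Nullstellensatz then gives an annihilator $\prod_k(X^{i_k}Y^{j_k}-1)$. This is the Kari–Szabados theorem.
5. Modulo $p$, this product has only line factors. Its two resultants with $f$ give (a).
6. For (b), one extracts a greatest common divisor, proves that an auxiliary configuration is two-periodic, and transfers a period back to $c$.

The survey [3] follows the same route. The later proofs of the characteristic-zero analogue in [4, 5] also rely on the structure theory of [2].

**What is new** is that one dilation from stage 1 can serve directly as the second polynomial in the elimination. Stages 2–4 are replaced by the short pigeonhole lemma below. A single elimination then proves both (a) and (b), so stage 6 disappears too. The only added cost is adjoining a root of unity to $\mathbb F_p$. The proof assumes unique factorization, Gauss's lemma, Euclid's algorithm and basic facts about finite fields, and it quotes no result about configurations.

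Step 1 below is the congruence argument of [2], which has precedents in the theory of tilings [6]. Step 3 is the elimination idea of [1]. Comparing a degree with the number of torsion translates is a familiar device in Diophantine geometry (see for example [7]). I claim no priority for the lemma as a fact about polynomials, only for the proof it yields here.

## 3. The proof

Throughout, $\deg$ denotes total degree.

**Lemma.** *Let $q$ be a prime and let $K$ be a field containing a primitive $q$-th root of unity $\zeta$. Let $f,g\in K[X,Y]$ be nonzero, with $q>\deg g$ and $q>(\deg f)^2$. Then every common irreducible factor $h$ of $f$ and $G=g(X^q,Y^q)$ has its support on a line.*

*Proof.* The $q^2$ substitutions $(X,Y)\mapsto(\zeta^aX,\zeta^bY)$ fix $G$, so each sends $h$ to an irreducible factor of $G$. Up to scalars, $G$ has at most $\deg G=q\deg g<q^2$ such factors. Hence two of the images of $h$ are proportional. Undoing one of the two substitutions gives
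$$h(\zeta^aX,\zeta^bY)=\lambda\,h(X,Y)\qquad\text{for some }\lambda\in K,\quad (a,b)\not\equiv(0,0)\pmod q .$$
Comparing coefficients shows that $ai+bj$ is constant modulo $q$ on the support of $h$. So for any three points $v_0,v_1,v_2$ of the support, $q$ divides $\Delta=\det(v_1-v_0,\,v_2-v_0)$.

But $|\Delta|$ is twice the area of a triangle contained in $\{i,j\ge0,\ i+j\le\deg f\}$. Thus $|\Delta|\le(\deg f)^2<q$, and $\Delta=0$. ∎

*Proof of the Theorem.* We prove (b), allowing $f$ to have no line factors at all. Then (a) follows by taking $u=(1,0)$ and $u=(0,1)$.

Change the basis of $\mathbb Z^2$ so that $u$ is horizontal. Multiply $f$ and $g$ by monomials so that both are ordinary polynomials and neither $X$ nor $Y$ divides $f$. Divide $g$ by the gcd of its coefficients, so that its reduction $\bar g$ modulo $p$ is nonzero. Let $\|g\|$ be the sum of the absolute values of the coefficients of $g$. Fix a prime
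$$q>\max\{\,p\|g\|,\ \deg g,\ (\deg f)^2\,\}. \tag{$*$}$$
Put $G=g(X^q,Y^q)$ and $\bar G=\bar g(X^q,Y^q)$. Since $q\neq p$, some finite extension $K$ of $\mathbb F_p$ contains a primitive $q$-th root of unity.

**Step 1: $\bar Gc=0$.** We have $G\equiv g^q\pmod q$ and $g^q\tilde c=0$, so every entry of $G\tilde c$ is divisible by $q$. Every entry also has absolute value at most $p\|g\|<q$. Hence $G\tilde c=0$, and we reduce modulo $p$.

**Step 2: every common irreducible factor $h$ of $f$ and $\bar G$ in $K[X,Y]$ lies in $K[X]$.** Since neither $X$ nor $Y$ divides $f$, the factor $h$ is not a monomial. By the Lemma, applied to $f$ and $\bar g$, it is a line polynomial.

Scale $h$ so that one coefficient is $1$. Its distinct Galois conjugates over $\mathbb F_p$ are then pairwise non-proportional irreducible factors of $f$, all with the same support. Their product is therefore a line factor of $f$ over $\mathbb F_p$, in the direction of $h$. By hypothesis this direction is horizontal. Since $Y\nmid h$, we get $h\in K[X]$.

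**Step 3: eliminate $Y$.** By Step 2 and Gauss's lemma, $f$ and $\bar G$ are coprime in $K(X)[Y]$. Apply Euclid's algorithm and clear denominators to obtain
$$Af+B\bar G=r(X)\neq0,\qquad A,B\in K[X,Y],\quad r\in K[X].$$
Since $fc=\bar Gc=0$, we have $r(X)c=0$. Thus all rows of $c$ satisfy the same nontrivial linear recurrence. A two-sided solution of this recurrence is determined by $\deg r$ consecutive terms, so only finitely many solutions have values in $\mathbb F_p$. The shift permutes this finite set, so some positive power of the shift fixes all its elements. That power is a horizontal period of $c$. ∎

## 4. Consequences

Nothing in this section is needed for the Theorem.

**Low complexity.** The application to Nivat's conjecture in [1] follows by the linear algebra argument of [2], repeated here for completeness.

**Corollary** [1]. *Let $c:\mathbb Z^2\to\mathbb F_p$ satisfy $fc=0$ with $f\ne0$. Suppose that $c$ has at most $|D|$ distinct patterns of some finite shape $D\subset\mathbb Z^2$. Then (a) and (b) hold.*

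*Proof.* As $v$ ranges over $\mathbb Z^2$, the vector $\bigl(1,(c'_{v+d})_{d\in D}\bigr)\in\mathbb Z^{|D|+1}$, where $c'=\tilde c$, takes at most $|D|$ values. So some nonzero integer vector $\bigl(\alpha,(a_d)_{d\in D}\bigr)$ is orthogonal to all of them, and the $a_d$ cannot all vanish. The nonzero polynomial $g_0=\sum_{(i,j)\in D}a_{(i,j)}X^{-i}Y^{-j}$ sends $\tilde c$ to the constant array $-\alpha$. Apply the Theorem with $g=(X-1)g_0$. ∎

**An explicit bound.** Using only one prime also keeps the constants small.

**Proposition.** *In case (a), with $f$ and $g$ normalized as in the proof and $q$ any prime satisfying $(*)$, the configuration $c$ has at most $p^{\,q\deg f\deg g}$ distinct translates.*

*Proof.* By the argument of Step 2, a common irreducible factor of $f$ and $\bar G$ would produce a line factor of $f$. So $f$ and $\bar G$ are coprime, and Bézout's inequality gives
$$\dim_{\mathbb F_p}\mathbb F_p[X,Y]/(f,\bar G)\le\deg f\cdot\deg\bar G\le q\deg f\deg g.$$
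The module $\mathbb F_p[X,Y]\,c$ is a quotient of this space, so it has at most $p^{\,q\deg f\deg g}$ elements. Both $X$ and $Y$ map this finite set injectively into itself, and hence permute it. It therefore contains every translate of $c$. ∎

By Bertrand's postulate, $q$ can be taken at most twice the maximum in $(*)$. The bound is then singly exponential in $\|g\|$. The binomials constructed in [2] have exponents divisible by $M=(\|g\|\max\tilde c)!$, so the same count applied to them gives a bound exponential in this factorial.
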